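\documentclass[12pt]{article}
\usepackage[letterpaper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\D}{\mathcal{D}}

\title{Enumerating Even Cycles of Any Fixed Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yuster and Zwick proved that a cycle of any fixed even length $2k$ can be detected in an $n$-vertex graph in $O(n^2)$ time. Stern and Zamir recently showed that, for $k\le 8$, one can list $t$ such cycles in $\Ot(n^2+t)$ time, and enumerate them with $\Ot(n^2)$ preprocessing and $\Ot(1)$ delay. We give a short proof of their theorem, which works for \emph{every} fixed $k$.

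The proof replaces their recursive data structure by one table of paths, namely those whose proper subpaths are all lexicographically first between their endpoints. These are the locally shortest paths of Demetrescu and Italiano. We show that all but $O(n^2)$ of them can be charged to distinct $2k$-cycles, and that every other path can be recovered from them by substitutions.
\end{abstract}

\tableofcontents

\section{Introduction}

There are three standard ways to ask for the cycles of a given length in a graph. \emph{Detection} asks whether there is one. \emph{Listing} asks for $t$ of them, or for all of them if there are fewer. \emph{Enumeration} asks for all of them, without repetition, and measures both the preprocessing time and the longest delay between outputs. We study the last two problems for undirected graphs and constant lengths, with running times expressed in the number of vertices $n$.

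For even lengths, detection takes $O(n^2)$ time by a theorem of Yuster and Zwick~\cite{YZ97}, so the natural target for listing is $\Ot(n^2+t)$. For $C_4$ this bound is folklore; see~\cite{AKLS23,JX23}. Jin, Vassilevska Williams, and Zhou~\cite{JVZ24} reached it for $C_6$ and asked about longer even cycles. A parallel line of work gives bounds in terms of the number of edges~\cite{AYZ97,DKS17,VW25,NNP26}.

The closest work to ours is that of Stern and Zamir~\cite{SZ26}, who reached the target for $C_{2k}$ with $k\le 8$ and extended it to enumeration. They reduce the problem to reporting paths in a layered graph. Their data structure divides paths into types and recursively contracts blocks of layers into auxiliary graphs. Its analysis rests on a \emph{boundary layer property}, which they prove by case analysis for blocks of up to four layers and disprove for five. This leaves $C_{18}$ as the first open case.

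\subsection{Our Results}

We give a simpler proof of the main theorem of~\cite{SZ26}. The hypothesis $k\le 8$ plays no role in it, and to our knowledge the cases $k\ge 9$ are new. Write $t_q(G)$ for the number of $q$-cycles in $G$.

\begin{theorem}[Even cycles]\label{thm:even}
Fix $k\ge 2$. Given an $n$-vertex graph $G$ and an integer $t\ge1$, one can list $\min\{t,t_{2k}(G)\}$ distinct $2k$-cycles of $G$ in $O((n^2+t)\log^2 n)$ time. One can also enumerate the $2k$-cycles of $G$ with $O(n^2\log^2 n)$ preprocessing time and $O(\log^2 n)$ delay. Both algorithms are deterministic.
\end{theorem}

The other theorems of~\cite{SZ26} come from the same proof. The next statement contains their result on the ranges of lengths $[i,2k]$ with $3\le i\le 4k/3$.

\begin{theorem}[Sets of lengths]\label{thm:range}
Fix a finite set $\Lambda\subseteq\{3,4,\dots\}$ whose largest element is even. The cycles whose length lies in $\Lambda$ can be listed and enumerated within the bounds of Theorem~\ref{thm:even}.
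\end{theorem}

As in~\cite{SZ26}, the work lies in building a \emph{path-reporting data structure} $\D(J)$ for a layered graph $J$. Given a vertex in the first layer and one in the last, it reports the paths between them that visit each layer once (Definition~\ref{def:D}).

\begin{theorem}[Path reporting]\label{thm:D}
Fix $k\ge 2$, and let $J$ be a layered graph with at most $n$ vertices and at most $k+1$ layers.
\begin{enumerate}
\item[(a)] The structure $\D(J)$ can be built in $O(n^2+t_{2k}(J))$ time.
\item[(b)] Given $t\ge1$, in $O(n^2+t)$ time one can either build $\D(J)$ or find $t$ distinct $2k$-cycles of $J$.
\end{enumerate}
\end{theorem}

Part (a) also extends the odd-cycle bound of~\cite{SZ26} to all $k$.

\begin{theorem}[Odd cycles]\label{thm:odd}
Fix $k\ge2$. Given $G$ and $t$, one can list $\min\{t,t_{2k-1}(G)\}$ distinct $(2k-1)$-cycles of $G$ in $O((n^2+t_{2k}(G)+t)\log^2 n)$ time.
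\end{theorem}

\subsection{Overview and Organization}

Section~\ref{sec:reductions} derives the three theorems on cycles from Theorem~\ref{thm:D}. After color coding~\cite{AYZ95}, a cycle is a pair of paths with common endpoints in two layered graphs, and enumeration follows from listing by increasing $t$ geometrically. These two reductions are those of~\cite{SZ26}, and we include their proofs. The binary search over induced subgraphs that handles the threshold $t$ in~\cite{JVZ24,SZ26} is not needed, because of Theorem~\ref{thm:D}(b).

Section~\ref{sec:construction} builds the data structure. Call a path through the layers \emph{minimal} if it is the lexicographically first one between its endpoints, and \emph{locally minimal} if all its proper subpaths are minimal. We store the locally minimal paths. This notion, the fact that two such paths with the same endpoints are internally disjoint, and the way to generate them are taken from the shortest-path algorithm of Demetrescu and Italiano~\cite{DI04}; see also~\cite{PSSZ13}. A path that is not minimal has a shortest non-minimal subpath. That subpath is stored, and exchanging it for the minimal one makes the whole path smaller. Running these exchanges backwards therefore lists all paths between two vertices. This is a form of reverse search~\cite{AF96}. Substitution of stored subpaths is also used in~\cite{SZ26}, for some of the path types.

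Section~\ref{sec:analysis} bounds the number of stored paths. We fix a first vertex and a length, and look at the graph formed by the last edges of the stored paths. After pruning vertices of low degree, we walk back and forth in this graph and close the walk into a $2k$-cycle through the first vertex. This way of building even cycles goes back to Bondy and Simonovits~\cite{BS74}. It is used to bound table sizes in~\cite{JVZ24} for paths of length two, and in~\cite[Theorem~7.1]{SZ26} for longer paths.

Our contribution is the observation that locally minimal paths are both rigid enough for this charging argument and sufficient to generate all other paths. As a result no layers are ever contracted. In~\cite{SZ26} the back-and-forth walk may use auxiliary edges that stand for long paths, and then it can miss the required length; this is the source of the barrier at $C_{18}$. Here it uses edges of the input graph, so its length can be adjusted in steps of two.

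\section{Preliminaries}

Graphs are simple and undirected, with vertices taken from $\{1,\dots,n\}$, where $n\ge3$. Paths and cycles have no repeated vertices, and their length is their number of edges. We use the word RAM with $\Theta(\log n)$-bit words. Hidden constants depend on $k$, and $\Ot$ hides powers of $\log n$. A \emph{dictionary} is a balanced search tree of paths or cycles of length at most $2k$, where a cycle is represented by its lexicographically first vertex sequence. Each dictionary operation takes $O(\log n)$ time.

\paragraph{Color Coding.}
For fixed $q$, we need $O(\log n)$ colorings of the vertices with colors $0,\dots,q-1$ such that, for every sequence $v_0,\dots,v_{q-1}$ of distinct vertices, some coloring gives each $v_i$ the color $i$. A uniformly random coloring serves a given sequence with probability $q^{-q}$. By a union bound, $\lceil (q+c)q^q\ln n\rceil$ independent colorings serve all sequences with probability at least $1-n^{-c}$. This already gives the randomized algorithms claimed in~\cite{SZ26}.

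To make them deterministic we use one published result~\cite{AYZ95,NSS95}: for fixed $q$, one can construct in $O(n\log n)$ time a family of $O(\log n)$ maps $\{1,\dots,n\}\to\{0,\dots,q-1\}$ such that each $q$-element set is mapped injectively by at least one of them. Composing these maps with all permutations of the colors gives the required colorings.

\paragraph{Layered Graphs.}
A \emph{layered graph} has its vertices partitioned into an ordered sequence of layers, and each of its edges joins two consecutive layers. A path is \emph{forward} if each step moves to the next layer. A single vertex is a forward path of length $0$. All forward paths from $u$ to $v$ have the same length. The count $t_{2k}(J)$ includes every $2k$-cycle of a layered graph $J$, however it moves between the layers.

\section{Reductions to Path Reporting}\label{sec:reductions}

In this section we assume Theorem~\ref{thm:D}, which is proved in Sections~\ref{sec:construction} and~\ref{sec:analysis}.

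\subsection{Enumeration from Threshold Listing}

The following is the buffering argument of~\cite[Section~3.1]{SZ26}. See~\cite{BFW26} for a general reduction of enumeration to listing.

\begin{lemma}\label{lem:enum}
Let $\mathcal C$ be a set of cycles of $G$ of length at most $2k$. Suppose that, for every $t$, we can list $\min\{t,|\mathcal C|\}$ distinct members of $\mathcal C$ in $O((n^2+t)\log^2n)$ time. Then we can enumerate $\mathcal C$ with $O(n^2\log^2n)$ preprocessing time and $O(\log^2n)$ delay.
\end{lemma}

\begin{proof}
Consider a process that works in rounds $i=0,1,2,\dots$. Round $i$ runs the listing algorithm with threshold $s_i=2^in^2$ and, using a dictionary, appends to a queue every returned cycle not seen before. The process ends after the first round that returns fewer than $s_i$ cycles; by then it has appended all of $\mathcal C$. For some constant $c$, rounds $0,\dots,i$ take at most $cs_i\log^2n$ steps in total.

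The preprocessing is round $0$. On each request, we advance the process by $\lceil 2c\log^2n\rceil$ steps, and then remove a cycle from the queue and output it. If the queue is empty, we announce the end.

Consider the $j$th request, and let $i$ be least with $j\le s_i$. If $i=0$, round $i$ is already complete. If $i>0$, then $2j>s_i$, so the process has been given more than $cs_i\log^2n$ steps and has either completed round $i$ or ended earlier. In all cases it has appended at least $j$ cycles or all of $\mathcal C$. Hence we announce the end only when all of $\mathcal C$ has been output.
\end{proof}

\subsection{Cycles from the Path-Reporting Data Structure}

\begin{definition}\label{def:D}
For a layered graph $J$, the structure $\D(J)$ answers two queries about a vertex $u$ in the first layer and a vertex $v$ in the last. Let $p$ be the number of forward $u$--$v$ paths.
\begin{itemize}
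\item $\texttt{exist-path}(u,v)$ decides in $O(1)$ time whether $p>0$.
\item $\texttt{list-paths}(u,v,t)$, for $p,t\ge1$, returns $\min\{t,p\}$ distinct forward $u$--$v$ paths in $O(\min\{t,p\}\log n)$ time.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:cycles}
Fix $k$ and $q$ with $3\le q\le 2k$. Given $G$ and $t\ge1$, in $O((n^2+t)\log^2n)$ time one can list either $t$ distinct $2k$-cycles or $\min\{t,t_q(G)\}$ distinct $q$-cycles of $G$.
\end{lemma}

\begin{proof}
We collect $q$-cycles in one dictionary and halt as soon as it holds $t$ of them. Put $h=\lfloor q/2\rfloor$ and process the $O(\log n)$ colorings in turn. For a coloring with classes $V_0,\dots,V_{q-1}$, let $J_1$ and $J_2$ be the layered subgraphs of $G$ with layers
\[
V_0,V_1,\dots,V_h
\qquad\text{and}\qquad
V_0,V_{q-1},V_{q-2},\dots,V_h,
\]
containing all edges of $G$ between consecutive layers. Each has at most $k+1$ layers. A forward path from $u\in V_0$ to $v\in V_h$ in $J_1$ and one from $u$ to $v$ in $J_2$ together form a $q$-cycle. Every $q$-cycle colored $0,\dots,q-1$ in order arises in this way exactly once.

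Apply Theorem~\ref{thm:D}(b) to $J_1$ and $J_2$. If either call finds $t$ cycles of length $2k$, return them. Otherwise we have $\D(J_1)$ and $\D(J_2)$. For each $(u,v)\in V_0\times V_h$ such that $\texttt{exist-path}(u,v)$ holds in both, call $\texttt{list-paths}(u,v,t)$ in both. This gives lists of $p_1,p_2\ge1$ paths, and we insert the $p_1p_2$ resulting cycles into the dictionary one at a time.

A list of $t$ paths yields at least $t$ distinct cycles. So if we finish all colorings without halting, no list was cut short, and the dictionary holds every $q$-cycle of $G$.

Within one coloring the generated cycles are distinct, so there are at most $t$ of them. A pair $(u,v)$ that is processed completely costs $O(\log n)$ per generated cycle, since $p_1+p_2\le 2p_1p_2$. The pair at which we halt costs $O(t\log n)$. Thus each coloring takes $O(n^2+t\log n)$ time.
\end{proof}

\subsection{Even Cycles, Sets of Lengths, and Odd Cycles}

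\begin{proof}[Proof of Theorems~\ref{thm:even} and~\ref{thm:range}]
Theorem~\ref{thm:even} is the case $\Lambda=\{2k\}$. In general, let $2k=\max\Lambda$ and apply Lemma~\ref{lem:cycles} for each $q\in\Lambda$. If some call returns $t$ cycles, their length is in $\Lambda$ and we output them. Otherwise the calls together return all cycles with length in $\Lambda$, and we output up to $t$ of these. Lemma~\ref{lem:enum} then gives the enumeration algorithm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Run the algorithm of Lemma~\ref{lem:cycles} with $q=2k-1$, but build $\D(J_1)$ and $\D(J_2)$ by Theorem~\ref{thm:D}(a). As $J_1$ and $J_2$ are subgraphs of $G$, building them costs $O(n^2+t_{2k}(G))$ per coloring.
\end{proof}

\section{Constructing \texorpdfstring{$\D$}{D} for Any Number of Layers}\label{sec:construction}

From now on $J$ is a layered graph with at most $k+1$ layers.

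\subsection{Locally Minimal Paths}

We compare forward paths with the same endpoints lexicographically, as sequences of vertices. We use one property of this order.
\begin{quote}
$(*)$ If a subpath of a forward path $P$ is replaced by a smaller forward path with the same endpoints, the result is a forward path smaller than $P$.
\end{quote}
Indeed, the result meets each layer at most once, so it is a path, and it first differs from $P$ where the two subpaths first differ.

\begin{definition}
If there is a forward $u$--$v$ path, let $\pi(u,v)$ be the smallest one. The paths $\pi(u,v)$ are called \emph{minimal}. A forward path of positive length is \emph{locally minimal} if all its proper subpaths are minimal. Let $T[u,v]$ be the list of locally minimal $u$--$v$ paths.
\end{definition}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] Every subpath of a minimal path is minimal.
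\item[(b)] Two minimal paths that start at $u$ and have different second vertices meet only in $u$.
\item[(c)] Two distinct paths in $T[u,v]$ meet only in $u$ and $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $(*)$. If the paths in (b) share a vertex $w\ne u$, then by (a) both begin with $\pi(u,w)$, so their second vertices agree. If two paths in $T[u,v]$ share an internal vertex $w$, then each is $\pi(u,w)$ followed by $\pi(w,v)$, so they are equal.
\end{proof}

\subsection{Building the Table}

The structure $\D(J)$ consists of the arrays $T$ and $\pi$. By Lemma~\ref{lem:basic}(a), $\pi(u,v)$ is the smallest member of $T[u,v]$ when $u\ne v$. To fill the arrays we also keep the extension lists
\[
X[x,y]=\{v:\ \pi(x,y)\text{ followed by }v\text{ is a minimal path}\}.
\]
All lists start empty. Round $1$ treats the edges: for each forward edge $uv$, store it in $T[u,v]$ and as $\pi(u,v)$, and add $v$ to $X[u,u]$. For $\ell=2,\dots,k$, round $\ell$ has two steps.
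\begin{enumerate}
\item For each minimal path $P$ of length $\ell-1$, let $u$, $x$, $y$ be its first, second, and last vertices (so $x=y$ if $\ell=2$). For each $v\in X[x,y]$, store the path $Pv$ in $T[u,v]$.
\item For each list $T[u,v]$ that received a path in step 1, record its smallest member as $\pi(u,v)$. Add $v$ to $X[u,y]$, where $y$ precedes $v$ on $\pi(u,v)$.
\end{enumerate}

\begin{lemma}\label{lem:build}
Round $\ell$ stores exactly the locally minimal paths of length $\ell$, each once. At any moment, if $\sigma$ paths have been stored in $T$, the time spent so far is $O(n^2+\sigma)$.
\end{lemma}

\begin{proof}
Round $1$ is correct because every forward edge is minimal. Suppose that round $\ell-1$ has recorded exactly the minimal paths of length $\ell-1$ in $\pi$ and $X$. By Lemma~\ref{lem:basic}(a), a forward path $Pv$ of length $\ell$ is locally minimal if and only if its two subpaths of length $\ell-1$ are minimal. The first of these is $P$. If $P$ is minimal, the second is $\pi(x,y)v$, which is minimal exactly when $v\in X[x,y]$. So step 1 stores the right paths, each once, and step 2 records exactly the minimal paths of length $\ell$.

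There are at most $n^2$ minimal paths. Each of the $k$ rounds therefore costs $O(n^2)$, plus $O(1)$ for each path it has stored.
\end{proof}

\subsection{Queries on the Data Structure}

The query $\texttt{exist-path}(u,v)$ checks whether $T[u,v]$ is nonempty.

For $\texttt{list-paths}(u,v,t)$ we keep a dictionary $S$, initially $\{\pi(u,v)\}$, and scan each member of $S$ once, in order of insertion. To \emph{scan} $P$, go through its subpaths of positive length that are minimal. For each such subpath $\pi(x,y)$ and each $R\in T[x,y]$, substitute $R$ for $\pi(x,y)$ in $P$, and insert the resulting path into $S$ if it is new. We return $S$ as soon as $|S|=t$ or all its members have been scanned.

\begin{lemma}\label{lem:query}
This procedure meets the requirements of Definition~\ref{def:D}.
\end{lemma}

\begin{proof}
Every member of $S$ is a forward $u$--$v$ path. Suppose that all members have been scanned and that some forward $u$--$v$ path is missing. Let $Q$ be the smallest missing path. It is not minimal, so it has a shortest non-minimal subpath $R$, say from $x$ to $y$. All proper subpaths of $R$ are minimal, so $R\in T[x,y]$. Let $P$ be obtained from $Q$ by replacing $R$ with $\pi(x,y)$. By $(*)$, $P$ is smaller than $Q$, so $P\in S$. But scanning $P$ produces $Q$, a contradiction. Hence the procedure returns $t$ paths or all of them.

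Every substitution performed produces some path $Q$ in the final set $S$. The substitution is determined by $Q$ and the positions of $x$ and $y$ on $Q$, because putting $\pi(x,y)$ back recovers $P$. So at most $\binom{k+1}{2}|S|$ substitutions are performed, each in $O(\log n)$ time. The remaining work is $O(1)$ per scanned path.
\end{proof}

\begin{remark}
When all $p$ paths are wanted, as in the query of~\cite{SZ26}, the time can be reduced to $O(p)$. Keep $S$ as a list, and accept $Q$ only if the substituted path $R$ is the leftmost among the shortest non-minimal subpaths of $Q$. This test takes $O(1)$ time, and by the proof above each path other than $\pi(u,v)$ is accepted exactly once.
\end{remark}

\section{Complexity Analysis}\label{sec:analysis}

It remains to show that a large table yields many $2k$-cycles. Say that a cycle of $J$ has \emph{root} $u$ and \emph{height} $\ell$ if it meets exactly $\ell+1$ layers and $u$ is its only vertex in the first of them. A cycle has at most one root and one height.

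\subsection{Charging Stored Paths to Cycles}

\begin{lemma}\label{lem:charge}
Let $1\le\ell\le k$, and let $F$ be a set of locally minimal paths of length $\ell$ that start at $u$. Given $F$, in $O(n+|F|)$ time one can find at least $|F|-kn$ distinct $2k$-cycles of $J$ with root $u$ and height $\ell$.
\end{lemma}

\begin{proof}
If $\ell=1$, then $|F|\le n$ and there is nothing to find. Let $\ell\ge2$. A path of $F$ with last edge $xy$ equals $\pi(u,x)y$, so it is determined by that edge. The last edges thus form a bipartite graph $H$ with $|F|$ edges between two consecutive layers. For a vertex $x$ of $H$ in the earlier layer, let $b(x)$ be the second vertex of $\pi(u,x)$. By Lemma~\ref{lem:basic}(c), for each vertex $y$ in the later layer,
\begin{equation}\label{eq:branch}
\text{the neighbors of $y$ in $H$ have pairwise different values of $b$.}
\end{equation}
Put $r=k-\ell+1$, so that $1\le r\le k-1$. We repeat the following until $H$ has no vertices.

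\emph{Pruning.} If some vertex of $H$ has degree less than $k$, delete it and its edges from $H$.

\emph{Finding a cycle.} Otherwise all degrees are at least $k$. Take any vertex $x_0$ of $H$ in the earlier layer. For $i=1,\dots,r$, choose in $H$
\begin{itemize}
\item a neighbor $y_i$ of $x_{i-1}$ outside $\{y_1,\dots,y_{i-1}\}$, and then
\item a neighbor $x_i$ of $y_i$ outside $\{x_1,\dots,x_{i-1}\}$ with $b(x_i)\ne b(x_0)$.
\end{itemize}
The first choice excludes at most $i-1$ neighbors and, by~\eqref{eq:branch}, the second excludes at most $i$. Since $i<k$, both are possible, and $x_0y_1x_1\cdots y_rx_r$ is a path. As $b(x_r)\ne b(x_0)$, Lemma~\ref{lem:basic}(b) shows that $\pi(u,x_0)$ and $\pi(u,x_r)$ meet only in $u$. Apart from their last vertices, they lie in layers before those of $H$. The three paths therefore form a cycle with root $u$ and height $\ell$ (Figure~\ref{fig:cycle}), and its length is
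\[
2(\ell-1)+2r=2k.
\]
Output this cycle and delete the edge $x_0y_1$ from $H$.

The cycles are distinct: between the two layers of $H$, a later cycle uses only edges that are still in $H$, so it avoids $x_0y_1$. Pruning removes fewer than $kn$ edges in total, and each of the other edges accounts for one output. So at least $|F|-kn$ cycles are found.

For the running time, keep doubly linked adjacency lists, the degrees, and a list of the vertices of degree less than $k$. With each $x$ keep $\pi(u,x)$, read off from a member of $F$. Deleting an edge then takes $O(1)$ time. So does finding a cycle, since each choice inspects at most $k$ neighbors.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.6,yscale=1.1,
  dot/.style={circle,fill,inner sep=1.6pt}]
\node[dot,label=left:{$u$}] (u) at (0,0) {};
\node[dot,label=above:{$b(x_0)$}] (a1) at (1,1) {};
\node[dot] (a2) at (2,1) {};
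\node[dot,label=below:{$b(x_2)$}] (c1) at (1,-1) {};
\node[dot] (c2) at (2,-1) {};
\node[dot,label=above:{$x_0$}] (x0) at (3,1) {};
\node[dot,label=left:{$x_1$}] (x1) at (3,0) {};
\node[dot,label=below:{$x_2$}] (x2) at (3,-1) {};
\node[dot,label=right:{$y_1$}] (y1) at (4,0.5) {};
\node[dot,label=right:{$y_2$}] (y2) at (4,-0.5) {};
\draw (u)--(a1)--(a2)--(x0);
\draw (u)--(c1)--(c2)--(x2);
\draw[very thick] (x0)--(y1)--(x1)--(y2)--(x2);
\end{tikzpicture}
\caption{The cycle of Lemma~\ref{lem:charge} for $k=5$ and $\ell=4$. The thick edges belong to $H$.}
\label{fig:cycle}
\end{figure}

\subsection{Bounding the Construction Time}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Take any $\sigma$ locally minimal paths and group them by first vertex and length. There are at most $kn$ groups. Apply Lemma~\ref{lem:charge} to each. Cycles from different groups differ in root or height, so in $O(n^2+\sigma)$ time we obtain at least $\sigma-k^2n^2$ distinct $2k$-cycles of $J$.

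In particular, $J$ has at most $k^2n^2+t_{2k}(J)$ locally minimal paths. Together with Lemmas~\ref{lem:build} and~\ref{lem:query}, this proves (a).

For (b), run the construction and interrupt it if the number of stored paths reaches $k^2n^2+t$. By Lemma~\ref{lem:build} this takes $O(n^2+t)$ time. If the construction finishes, we have $\D(J)$. If it is interrupted, the stored paths yield $t$ distinct $2k$-cycles in a further $O(n^2+t)$ time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKLS23}
A.~Abboud, S.~Khoury, O.~Leibowitz, and R.~Safier.
Listing 4-cycles.
In \emph{Proc.\ FSTTCS}, pages 25:1--25:16, 2023.

\bibitem{AYZ95}
N.~Alon, R.~Yuster, and U.~Zwick.
Color-coding.
\emph{Journal of the ACM}, 42(4):844--856, 1995.

\bibitem{AYZ97}
N.~Alon, R.~Yuster, and U.~Zwick.
Finding and counting given length cycles.
\emph{Algorithmica}, 17(3):209--223, 1997.

\bibitem{AF96}
D.~Avis and K.~Fukuda.
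Reverse search for enumeration.
\emph{Discrete Applied Mathematics}, 65:21--46, 1996.

\bibitem{BS74}
J.~A. Bondy and M.~Simonovits.
Cycles of even length in graphs.
\emph{Journal of Combinatorial Theory, Series B}, 16(2):97--105, 1974.

\bibitem{BFW26}
K.~Bringmann, N.~Fischer, and Y.~Wang.
Efficiently listing projected trees, and equivalence of listing and enumeration.
arXiv:2606.02183, 2026.

\bibitem{DKS17}
S.~Dahlgaard, M.~B.~T. Knudsen, and M.~St{\"o}ckel.
Finding even cycles faster via capped $k$-walks.
In \emph{Proc.\ STOC}, 2017.

\bibitem{DI04}
C.~Demetrescu and G.~F. Italiano.
A new approach to dynamic all pairs shortest paths.
\emph{Journal of the ACM}, 51(6):968--992, 2004.

\bibitem{JVZ24}
C.~Jin, V.~Vassilevska Williams, and R.~Zhou.
Listing 6-cycles.
In \emph{Proc.\ SOSA}, 2024. arXiv:2310.14575.

\bibitem{JX23}
C.~Jin and Y.~Xu.
Removing additive structure in 3SUM-based reductions.
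In \emph{Proc.\ STOC}, 2023.

\bibitem{NNP26}
V.~Nakos, H.~Q. Ngo, and A.~Panayi.
Listing even cycles faster than the submodular-width barrier.
arXiv:2605.30564, 2026.

\bibitem{NSS95}
M.~Naor, L.~J. Schulman, and A.~Srinivasan.
Splitters and near-optimal derandomization.
In \emph{Proc.\ FOCS}, pages 182--191, 1995.

\bibitem{PSSZ13}
Y.~Peres, D.~Sotnikov, B.~Sudakov, and U.~Zwick.
All-pairs shortest paths in $O(n^2)$ time with high probability.
\emph{Journal of the ACM}, 60(4), 2013. arXiv:1105.3770.

\bibitem{SZ26}
O.~Stern and O.~Zamir.
Enumerating small cycles.
arXiv:2607.27147, 2026.

\bibitem{VW25}
V.~Vassilevska Williams and A.~Westover.
Listing 6-cycles in sparse graphs.
In \emph{Proc.\ ITCS}, 2025. arXiv:2411.07499.

\bibitem{YZ97}
R.~Yuster and U.~Zwick.
Finding even cycles even faster.
\emph{SIAM Journal on Discrete Mathematics}, 10(2):209--222, 1997.

\end{thebibliography}

\end{document}
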